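\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PlEVAL}{\text{\sf Pl-EVAL}}
\newcommand{\IS}{\mathrm{IS}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title{A short proof of the dichotomy for planar graph\\ homomorphisms of domain size 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Maran determined, for every real symmetric $3\times3$ matrix $M$, the complexity of evaluating the partition function $Z_M(G)$ on planar graphs $G$. The problem is in polynomial time for an explicit list of matrices and is \#P-hard for all others. We give a short proof of the full theorem. It uses a few fixed planar gadgets and one interpolation lemma, for parallel edges. It needs no eigenvalues, limits or auxiliary transcendental numbers, and it assumes no earlier dichotomy for graph homomorphisms. All hardness comes from counting independent sets and counting 3-colorings in planar graphs.
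\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{homomorphism} from a graph $G$ to a graph $H$ is a map between their vertex sets that preserves adjacency. Putting weights on the edges of $H$ turns the number of homomorphisms into a \emph{partition function}. For a real symmetric $q\times q$ matrix $M=(m_{ij})$ and an undirected multigraph $G=(V,E)$, this is
\[
Z_M(G)=\sum_{\sigma:V\to[q]}\ \prod_{\{v,w\}\in E}m_{\sigma(v)\sigma(w)} .
\]
We call the elements of $[q]=\{1,\dots,q\}$ colors.

When $G$ is unrestricted, computing $Z_M(G)$ is either in polynomial time or \#P-hard. This was shown for 0-1 matrices by Dyer and Greenhill~\cite{DG}, for nonnegative matrices by Bulatov and Grohe~\cite{BG}, for real matrices by Goldberg, Grohe, Jerrum and Thurley~\cite{GGJT}, and for complex matrices by Cai, Chen and Lu~\cite{CCL}.

Let $\PlEVAL(M)$ be the same problem for planar $G$. Planarity brings new tractable cases, because perfect matchings of planar graphs can be counted by the FKT algorithm~\cite{Kas}, the engine of Valiant's holographic algorithms~\cite{Val08}. The classification for $q=2$ is contained in the work of Guo and Williams~\cite{GW}. Cai and Maran~\cite{CM23} obtained it for $q=3$ and arbitrary real entries. Their theorem, stated below as Theorem~\ref{thm:main}, is the subject of this paper.

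The proof in~\cite{CM23} is analytic. It deforms $M$ in a one-parameter family, follows the eigenvalues through Taylor expansions, and applies the intermediate value theorem to reach a matrix, possibly transcendental, whose eigenvalues satisfy a multiplicative independence condition. Singular matrices are treated separately, using the $q=2$ dichotomy and a gadget from~\cite{GCD}. Later papers handle nonnegative matrices that have full rank and order 4~\cite{CM24}, have distinct diagonal entries~\cite{CMY}, or meet a spectral criterion~\cite{CMT}. Recently Liu and Meng~\cite{LM} and Cai and Tang~\cite{CT} classified nonnegative matrices of every order. The first proof uses matrix logarithms, maximum-entropy completions and distance geometry. The second uses an algebra of entrywise logarithms and the theory of distance-regular graphs. Both rely on spectral interpolation and on the $q=2$ dichotomy.

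We show that for $q=3$ none of this machinery is needed. Here is the idea. Suppose that $A$ has rank at least two and that no two of its rows are orthogonal. From $A$ we can simulate the matrix
\[
B_{ij}=\cos^2\theta_{ij},\qquad\text{where $\theta_{ij}$ is the angle between rows $i$ and $j$ of $A$.}
\]
Interpolation then gives the 0-1 matrix $S$ that marks the smallest entries of $B$. Since the diagonal entries of $B$ are its largest, $S$ is the adjacency matrix of a loopless graph on three vertices. If this graph is a triangle, $S$ counts 3-colorings. If it has two edges, the matrix $SBS$ has two equal rows. If it has one edge, the entrywise product of $BSB$ and $BS^2B$ has two equal rows. In the last two cases we merge two colors into one and obtain a two-color problem with a vertex weight, which counts independent sets. No distinction between rank two and rank three is needed, and a short lemma deals with zeros and signs.

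Several ingredients are borrowed. Polynomial interpolation goes back to Valiant~\cite{Val79}, and its use with parallel edges is standard~\cite{DG,BG,CM23}. Lemma~\ref{lem:interp} consists of special cases of the product interpolation lemma in~\cite[Section 2.1]{LM}, where the extraction of smallest entries also appears. Definition~\ref{def:available} follows~\cite{LM,CT}. Applying Cauchy--Schwarz to the entries of $A^2$, and cancelling the vertex weights that arise from merging equal rows, are familiar from~\cite{DG,BG}. The treatment of zeros and signs in Lemma~\ref{lem:signs} is adapted from~\cite{CM23}, and Lemma~\ref{lem:two} is a known result~\cite{GW} that we reprove. What is new, to our knowledge, is the three-case argument of Theorem~\ref{thm:core}, in particular the gadget of its last case.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q\in\{2,3\}$ and $\le$ denotes polynomial-time Turing reducibility. We write $A\circ B$ for the entrywise product, $\one$ for the all-ones vector, and $D_u$ for the diagonal matrix with diagonal $u$. A matrix or vector is \emph{positive} if all its entries are. We put $0^0=1$.

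A \emph{signature} is a symmetric $q\times q$ matrix or a vector of length $q$, with entries in a fixed field $\F\subseteq\mathbb R$ (see Section~\ref{sec:model}). Let $\cF$ be a finite set of signatures. An instance $\Omega$ of $\PlEVAL(\cF)$ is a loopless planar multigraph $(V,E)$ in which each edge $e$ carries a matrix $A^{(e)}\in\cF$ and each vertex $v$ carries a list $L_v$, possibly empty, of vectors from $\cF$. The task is to compute
\[
Z(\Omega)=\sum_{\sigma:V\to[q]}\ \prod_{e=\{v,w\}\in E}A^{(e)}_{\sigma(v)\sigma(w)}\ \prod_{v\in V}\prod_{u\in L_v}u_{\sigma(v)} .
\]
For $\cF=\{M\}$ this is $\PlEVAL(M)$ on loopless graphs. Thus our hardness results hold without loops. Our algorithms allow them.

\begin{definition}\label{def:available}
A signature $X$ is \emph{available} from $\cF$ if $\PlEVAL(\cG\cup\{X\})\le\PlEVAL(\cG)$ for every finite set of signatures $\cG\supseteq\cF$.
\end{definition}

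Reductions compose. So if $X$ is available from $\cF$ and $Y$ is available from $\cF\cup\{X\}$, then $Y$ is available from $\cF$. Likewise $\PlEVAL(\cF')\le\PlEVAL(\cF)$ for every finite set $\cF'$ of available signatures. We omit ``from $\cF$'' when $\cF$ is clear.

\begin{lemma}\label{lem:gadgets}
If the matrices $A,B$ and the vector $u$ are available, then so are
\[
A\circ B,\qquad A^k\ \ (k\ge1\text{ fixed}),\qquad ABA,\qquad AD_uA,\qquad D_uAD_u,\qquad A\one .
\]
\end{lemma}
\begin{proof}
Replace an edge carrying one of the five matrices by, respectively: two parallel edges carrying $A$ and $B$; a path of $k$ edges carrying $A$; a path carrying $A,B,A$; a path carrying $A,A$ with $u$ at its middle vertex; an edge carrying $A$, with $u$ added at both ends. Replace an occurrence of $A\one$ at a vertex by an edge carrying $A$ to a new vertex of degree one. Each replacement preserves $Z(\Omega)$ and planarity, and creates no loops.
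\end{proof}

We quote two classical results. Let
\[
\IS=\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad
\VC_3=\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}.
\]
Then $Z_{\IS}(G)$ counts the independent sets of $G$, and $Z_{\VC_3}(G)$ counts its proper 3-colorings.

\begin{theorem}[Vadhan~\cite{Vad}; Vertigan~\cite{Ver}]\label{thm:sources}
Counting independent sets and counting proper 3-colorings are both \#P-hard on loopless planar graphs. That is, $\PlEVAL(\IS)$ and $\PlEVAL(\VC_3)$ are \#P-hard.
\end{theorem}

\begin{theorem}[Kasteleyn~\cite{Kas}; Fisher~\cite{Fis}]\label{thm:ising}
Given a planar multigraph $(V,E)$, one can compute in polynomial time its zero-field Ising polynomial $\sum_k N_k\,x^{|E|-k}y^k$. Here $N_k$ is the number of maps $V\to[2]$ under which exactly $k$ edges have ends of different colors.
\end{theorem}

\subsection{Model of Computation}\label{sec:model}

We use the model of~\cite{CM23}. The matrix $M$ is fixed, and $\F$ is the field generated over $\mathbb Q$ by its entries. This field is presented once and for all as a finite extension of a rational function field $\mathbb Q(X_1,\dots,X_m)$, and a Turing machine computes exactly in that presentation. Our reductions use only field operations and equality tests. Every number they handle is a quotient of integer polynomials in a fixed list of elements of $\F$, with polynomially bounded degrees and coefficient lengths, so it has polynomial size. We never leave $\F$. In particular, if $M$ is rational, so is every signature in the proof.

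\section{Interpolation by Thickening}\label{sec:interp}

To \emph{thicken} an edge is to replace it by parallel copies. This is the only form of interpolation we use.

\begin{lemma}\label{lem:interp}
Let $X$ be an available signature. A signature $Y$ of the same shape is available in each of the following cases.
\begin{enumerate}
\item[(a)] $Y=\sgn(X)$ entrywise, or $X$ has no zero entry and $Y$ is its entrywise reciprocal.
\item[(b)] $X$ is positive, and $Y$ is $1$ where $X$ takes its smallest value and $0$ elsewhere.
\item[(c)] $X$ takes exactly two values $\alpha,\beta$, with $0<|\alpha|<|\beta|$, and $Y$ is obtained by replacing $\alpha$ and $\beta$ with any two elements of $\F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $n\ge1$, and let $\Lambda$ be the set of products of $n$ entries of $X$, with repetition allowed. In each case, such a product $\lambda$ determines the product $\phi(\lambda)$ of the entries of $Y$ in the same $n$ positions. In (a), $\phi(\lambda)$ is $\sgn\lambda$ or $1/\lambda$. In (b), if $\mu$ is the smallest value, then $\phi(\mu^n)=1$ and $\phi$ vanishes elsewhere. In (c), $\lambda=\alpha^j\beta^{n-j}$ determines $j$. A product depends only on how often each of the at most nine positions is used. Hence $|\Lambda|\le(n+1)^9$, and we can tabulate $\Lambda$ and $\phi$ in time polynomial in $n$.

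It suffices to prove $\PlEVAL(\cG\cup\{Y\})\le\PlEVAL(\cG\cup\{X\})$ for every finite $\cG$. Let $\Omega$ be an instance with $n\ge 1$ occurrences of $Y$. Form $\Omega_k$ by replacing each occurrence with $k\ge0$ copies of $X$, on parallel edges if $X$ is a matrix and in the same list if $X$ is a vector. A coloring $\sigma$ selects one position at each of the $n$ occurrences. Let $\lambda(\sigma)$ be the product of the entries of $X$ in those positions, let $\rho(\sigma)$ be the product of all the other factors in the weight of $\sigma$, and put $c_\lambda=\sum_{\sigma:\lambda(\sigma)=\lambda}\rho(\sigma)$. Then
\[
Z(\Omega_k)=\sum_{\lambda\in\Lambda}c_\lambda\,\lambda^k,
\qquad
Z(\Omega)=\sum_{\lambda\in\Lambda}c_\lambda\,\phi(\lambda).
\]
The oracle values for $k=0,\dots,|\Lambda|-1$ form a Vandermonde system with distinct nodes. Solving it gives every $c_\lambda$, and hence $Z(\Omega)$.
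\end{proof}

\section{Reduction to Boolean domain matrices}\label{sec:boolean}

In this section all hardness comes from independent sets, by way of the following lemma.

\begin{lemma}\label{lem:field}
Let $A=\left(\begin{smallmatrix}x&y\\y&z\end{smallmatrix}\right)$ with $xyz\ne0$ and $xz\ne y^2$. Let $u=(u_1,u_2)$ with $u_1u_2\ne0$ and $|u_1|\ne|u_2|$. Then $\PlEVAL(\{A,u\})$ is \#P-hard.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:interp}(c) applied to $u$, every vector in $\F^2$ is available. With $w=(z/y,1)$, Lemma~\ref{lem:gadgets} gives
\[
A'=D_wAD_w=z\begin{pmatrix}r&1\\1&1\end{pmatrix},\qquad r=\frac{xz}{y^2}\notin\{0,1\}.
\]
If $r\ne-1$, then Lemma~\ref{lem:interp}(c) turns $A'$ into $\IS$, and Theorem~\ref{thm:sources} applies. If $r=-1$, then $A'D_{(1,2)}A'=z^2\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$ is available. This matrix has $r=9$, so the first case applies to it.
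\end{proof}

\subsection{Reducible matrices}\label{sec:reducible}

The \emph{support graph} of $M$ has the colors as vertices, with an edge or loop $ij$ whenever $m_{ij}\ne0$. We call $M$ \emph{irreducible} if this graph is connected, and \emph{reducible} otherwise. After renaming the colors, a reducible $3\times3$ matrix is a direct sum $A\oplus(t)$ with $A$ of order two. For connected $G$ we then have
\begin{equation}\label{eq:sum}
Z_{A\oplus(t)}(G)=Z_A(G)+t^{|E|}.
\end{equation}
Partition functions are multiplicative over the components of $G$, so $\PlEVAL(A\oplus(t))$ and $\PlEVAL(A)$ reduce to each other.

\begin{lemma}\label{lem:two}
Let $A=\left(\begin{smallmatrix}x&y\\y&z\end{smallmatrix}\right)$ be real. Then $\PlEVAL(A)$ is \#P-hard unless one of the following holds:
\begin{equation}\label{eq:list}
\text{\rm(i) } xz=y^2,\qquad
\text{\rm(ii) } y=0,\qquad
\text{\rm(iii) } x=z,\qquad
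\text{\rm(iv) } xz=-y^2\text{ and }x=-z.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that none holds. If $xz=0$, then exactly one of $x,z$ is zero, and $\sgn(A\circ A)$ is $\IS$ up to renaming the colors. Otherwise $xyz\ne0$, and we only need an available vector $u$ as in Lemma~\ref{lem:field}. If $x^2\ne z^2$, take $u=(A\circ A)\one=(x^2+y^2,\ y^2+z^2)$. If $x^2=z^2$, then $z=-x$ because (iii) fails, and $x^2\ne y^2$ because (iv) fails. Take $u=A\one=(y+x,\ y-x)$. Its entries are nonzero, and their squares differ by $4xy\ne0$.
\end{proof}

\subsection{Twinned matrices}\label{sec:twinned}

Of the matrices with proportional rows, we need only the positive ones with two equal rows.

\begin{lemma}\label{lem:twin}
If $a,b,c>0$ and $ac\ne b^2$, then $\PlEVAL(T)$ is \#P-hard for
\[
T=\begin{pmatrix}a&a&b\\a&a&b\\b&b&c\end{pmatrix}.
\]
\end{lemma}
\begin{proof}
The available vectors $T\one$ and $(T\circ T)\one$ are positive, and in each of them the first two entries agree. They are not both constant. Otherwise $b+c=2a$ and $b^2+c^2=2a^2$, so $(b-c)^2=4a^2-4a^2=0$ and $a=b=c$, contrary to $ac\ne b^2$. By Lemma~\ref{lem:interp}(c), the vectors $(1,1,2)$ and $(\frac12,\frac12,1)$ are therefore available.

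Let $A=\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ and $u=(1,2)$. Given an instance of $\PlEVAL(\{A,u\})$, replace $A$ by $T$, replace $u$ by $(1,1,2)$, and add one copy of $(\frac12,\frac12,1)$ at every vertex. Colors 1 and 2 of the new instance both act as the first color of the old one, and each has weight $\frac12$. Color 3 acts as the second, with weight 1. So the value is unchanged, and Lemma~\ref{lem:field} finishes the proof.
\end{proof}

\section{Hardness of \texorpdfstring{$3\times3$}{3 x 3} matrices}\label{sec:hard}

\begin{theorem}\label{thm:core}
Let $A$ be a real symmetric $3\times3$ matrix of rank at least two such that $A^2$ has no zero entry. Then $\PlEVAL(A)$ is \#P-hard.
\end{theorem}
\begin{proof}
Let $a_1,a_2,a_3$ be the rows of $A$, so that $(A^2)_{ij}=\langle a_i,a_j\rangle\ne0$. The vector $(A\circ A)\one$ has entries $\|a_i\|^2$. Its entrywise reciprocal $w$ is available by Lemma~\ref{lem:interp}(a). Hence so is
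\[
B=D_w\,(A^2\circ A^2)\,D_w,\qquad
B_{ij}=\frac{\langle a_i,a_j\rangle^2}{\|a_i\|^2\,\|a_j\|^2}.
\]
We have $B_{ii}=1$, and $0<B_{ij}\le1$ by Cauchy--Schwarz. Some two rows of $A$ are linearly independent, so the smallest entry of $B$ is less than 1. By Lemma~\ref{lem:interp}(b), the 0-1 matrix $S$ marking the smallest entries of $B$ is available. It has zero diagonal, so it is the adjacency matrix of a simple graph on $\{1,2,3\}$ with three, two or one edges. We rename the colors as convenient.

\medskip\noindent\textbf{Case 1: three edges.}
Then $S=\VC_3$, and Theorem~\ref{thm:sources} applies.

\medskip\noindent\textbf{Case 2: two edges, $\{1,3\}$ and $\{2,3\}$.}
Then, for some $0<y<x\le1$,
\[
B=\begin{pmatrix}1&x&y\\x&1&y\\y&y&1\end{pmatrix},\qquad
S=\begin{pmatrix}0&0&1\\0&0&1\\1&1&0\end{pmatrix},\qquad
SBS=\begin{pmatrix}1&1&2y\\1&1&2y\\2y&2y&2+2x\end{pmatrix}.
\]
Since $(2y)^2<4x\le2+2x$, Lemma~\ref{lem:twin} applies to the available matrix $SBS$.

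\medskip\noindent\textbf{Case 3: one edge, $\{1,2\}$.}
Then, for some $0<x<\min(y,z)$ with $y,z\le1$,
\[
B=\begin{pmatrix}1&x&y\\x&1&z\\y&z&1\end{pmatrix},\qquad
S=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad
S^2=\begin{pmatrix}1&0&0\\0&1&0\\0&0&0\end{pmatrix}.
\]
By Lemma~\ref{lem:gadgets}, the matrix $T=(BSB)\circ(BS^2B)$ is available (Figure~\ref{fig:gadget}). Let $p=(1,x,y)$ and $r=(x,1,z)$ be the first two columns of $B$. Then
\[
T_{ij}=(p_ir_j+r_ip_j)(p_ip_j+r_ir_j)=f_ig_j+g_if_j,
\]
where $f_i=p_i^2+r_i^2$ and $g_i=p_ir_i$. Explicitly,
\[
f=(1+x^2,\ 1+x^2,\ y^2+z^2),\qquad g=(x,\ x,\ yz).
\]
Both vectors are positive, with $f_1=f_2$ and $g_1=g_2$. So $T$ has the shape required in Lemma~\ref{lem:twin}, with $a=2f_1g_1$, $b=f_1g_3+g_1f_3$ and $c=2f_3g_3$. Finally,
\[
b^2-ac=(f_1g_3-g_1f_3)^2=\bigl((y-xz)(z-xy)\bigr)^2 ,
\]
which is nonzero because $xz\le x<y$ and $xy\le x<z$. Lemma~\ref{lem:twin} applies to $T$.
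\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,
  term/.style={circle,draw,inner sep=2.5pt},
  dot/.style={circle,fill,inner sep=2.5pt}]
\node[term,label=left:$i$] (i) at (0,0) {};
\node[term,label=right:$j$] (j) at (6,0) {};
\node[dot] (a) at (2,0.7) {};
\node[dot] (b) at (4,0.7) {};
\node[dot] (c) at (2,-0.7) {};
\node[dot] (d) at (4,-0.7) {};
\draw (i) -- node[above] {$B$} (a) -- node[above] {$S$} (b) -- node[above] {$B$} (j);
\draw (i) -- node[below] {$B$} (c) -- node[below] {$S^2$} (d) -- node[below] {$B$} (j);
\end{tikzpicture}
\caption{The gadget of Case 3. Changing the color of a terminal from 1 to 2 exchanges the values of the two paths, so their product stays the same.}
\label{fig:gadget}
\end{figure}

\section{Dichotomy for \texorpdfstring{$3\times3$}{3 x 3} matrices}\label{sec:dichotomy}

It remains to meet the hypothesis of Theorem~\ref{thm:core} when $M$ has zeros or negative entries.

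\begin{lemma}\label{lem:signs}
Let $M$ be a real symmetric $3\times3$ matrix of rank at least two whose support graph is connected and not bipartite (a loop counts as an odd cycle). Then $\PlEVAL(M)$ is \#P-hard.
\end{lemma}
\begin{proof}
We find an available matrix $A$ to which Theorem~\ref{thm:core} applies. The matrix $N=M\circ M$ is nonnegative and has the same support graph as $M$.

Suppose $N$ has rank at least two. In a connected graph with an odd cycle, any two vertices are joined by walks of every sufficiently large length. So $A=N^k$ is positive for some $k$, and then so is $A^2$. Since $N$ is real symmetric, $A$ has the same rank as $N$.

Otherwise $N$ has rank one. As it is symmetric, nonnegative and has no zero row, $N_{ij}=d_i^2d_j^2$ for some positive real vector $d$. Let $A=\sgn(M)$, which is available by Lemma~\ref{lem:interp}(a). Then $M=D_dAD_d$, so $A$ has the same rank as $M$. Every entry of $A^2$ is a sum of three terms $\pm1$, hence nonzero.
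\end{proof}

\begin{theorem}[Cai and Maran~\cite{CM23}]\label{thm:main}
Let $M$ be a real symmetric $3\times3$ matrix. Then $\PlEVAL(M)$ is computable in polynomial time if, after a simultaneous permutation of rows and columns, $M$ has one of the following forms. In every other case it is \#P-hard.
\begin{enumerate}
\item $M=\pm uu^{\tt T}$ for a real vector $u$; that is, $M$ has rank at most one.
\item $M=\begin{pmatrix}x&y&0\\y&z&0\\0&0&t\end{pmatrix}$, where $xz=y^2$, or $y=0$, or $x=z$, or both $xz=-y^2$ and $x=-z$.
\item $M=\begin{pmatrix}0&0&x\\0&0&y\\x&y&0\end{pmatrix}$.
\end{enumerate}
\end{theorem}

The sign in form 1 is implicit in~\cite{CM23}. It is harmless, since $Z_{-M}(G)=(-1)^{|E|}Z_M(G)$.

\begin{proof}
Suppose $M$ has none of the three forms. If $M$ is reducible, hardness follows from~\eqref{eq:sum} and Lemma~\ref{lem:two}. If $M$ is irreducible, its support graph is not bipartite, because the only connected bipartite graph on three vertices is the loopless path, which gives form 3. Also $M$ has rank at least two. So Lemma~\ref{lem:signs} gives hardness.

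The algorithms for the three forms are standard. We may assume that $G$ is connected and has an edge.

\emph{Form 1.} A symmetric matrix of rank at most one, of any order, can be written as $\gamma uu^{\tt T}$ with $\gamma$ and $u$ over $\F$. Its partition function is $\gamma^{|E|}\prod_{v\in V}\sum_i u_i^{\deg v}$.

\emph{Form 2.} By~\eqref{eq:sum} it suffices to compute $Z_A(G)$ for $A=\left(\begin{smallmatrix}x&y\\y&z\end{smallmatrix}\right)$ in the four cases of~\eqref{eq:list}. In case (i), $A$ has rank at most one. In case (ii), $Z_A(G)=x^{|E|}+z^{|E|}$. In case (iii), $Z_A(G)$ is the Ising polynomial of Theorem~\ref{thm:ising} evaluated at $(x,y)$.

In case (iv) we have $z=-x$ and $y=\pm x$. Naming the colors 0 and 1, we get $A_{ij}=x(-1)^{ij}$ or $A_{ij}=x(-1)^{ij+i+j}$. So $Z_A(G)=x^{|E|}\sum_\sigma(-1)^{Q(\sigma)}$ for a multilinear polynomial $Q$ of degree at most two over $\mathbb F_2$. If $Q$ is affine, the sum is immediate. Otherwise, after renaming variables,
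\[
Q=\sigma_1\sigma_2+\sigma_1\ell_1+\sigma_2\ell_2+Q'=(\sigma_1+\ell_2)(\sigma_2+\ell_1)+\ell_1\ell_2+Q',
\]
where $\ell_1,\ell_2$ are affine and none of $\ell_1,\ell_2,Q'$ involves $\sigma_1$ or $\sigma_2$. Summing over $\sigma_1,\sigma_2$ leaves $2(-1)^{\ell_1\ell_2+Q'}$, and we continue with two fewer variables.

\emph{Form 3.} Every edge must have exactly one end of color 3. So $Z_M(G)=0$ unless $G$ is bipartite. If $G$ has parts $U$ and $W$, then
\[
Z_M(G)=\prod_{v\in U}\bigl(x^{\deg v}+y^{\deg v}\bigr)+\prod_{v\in W}\bigl(x^{\deg v}+y^{\deg v}\bigr).\qedhere
\]
\end{proof}

\begin{remark}
Only the algorithm for form 2 with $x=z$ uses planarity. So, as observed in~\cite{CM23}, the FKT algorithm accounts for everything that planarity adds on domain size 3. The paper~\cite{CM23} also proves hardness criteria for larger $q$. They are not needed for Theorem~\ref{thm:main}, and we do not reprove them.
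\end{remark}

\end{document}
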